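# Exponential and strong ergodicity of time-changed recurrent Lévy processes: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Wang characterized exponential and strong ergodicity for time changes of the symmetric α-stable process on ℝ, 1<α<2. We characterize both properties for time changes of an arbitrary recurrent Lévy process. We assume no symmetry, scaling or monotonicity, and points may be polar. In particular we settle the critical case α=1 and the skewed stable cases. In Wang's original setting we also determine the spectral gap up to a factor depending only on α, and show that it is the exact rate of strong ergodicity.

## 1. Introduction

Let $X$ be a recurrent Lévy process in $\mathbb R^d$, with $\mathbb E_0e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$ and resolvent $U^qF(x)=\mathbb E_x\int_0^\infty e^{-qt}F(X_t)\,dt$. Let $m$ be continuous, strictly positive and integrable. Put
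$$\mu(dx)=m(x)\,dx,\qquad \pi=\frac{\mu}{\mu(\mathbb R^d)},\qquad A_t=\int_0^t m(X_s)\,ds,\qquad Y_t=X_{A^{-1}(t)}.$$
Recurrence gives $A_\infty=\infty$ [S, Theorem 35.4]. Let $P_t$ be the semigroup of $Y$. If $X$ is strictly α-stable on ℝ and $m=\sigma^{-\alpha}$, then $Y$ is the weak solution of $dY_t=\sigma(Y_{t-})\,dX_t$ [DK].

We write $\|\cdot\|$ for the norm and the operator norm of $L^2(\mu)$, and $\Pi f=f-\pi(f)$. The process $Y$ is

- *exponentially ergodic* if $\|P_t\Pi\|\le Ce^{-\lambda t}$ for some $C,\lambda>0$;
- *strongly ergodic* if $\sup_x\|P_t(x,\cdot)-\pi\|_{\rm Var}\le Ce^{-\kappa t}$ for some $C,\kappa>0$.

For symmetric $X$, the first property says that the spectral gap $\lambda_1$ is positive, which is the definition in [W1]. Exponential ergodicity is always meant in this $L^2$ sense.

### Previous results

Let $d=1$, $\psi=|\xi|^\alpha$ and $1<\alpha<2$, and put $\omega_\gamma=-1/(\Gamma(\gamma)\cos(\pi\gamma/2))$. Z.-Q. Chen and J. Wang [CW] gave sufficient conditions for both properties. T. Wang [W1] proved that exponential and strong ergodicity are equivalent, respectively, to
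$$\delta:=\sup_{r>0}r^{\alpha-1}\mu(|x|>r)<\infty\qquad\text{and}\qquad I:=\int|x|^{\alpha-1}d\mu<\infty,$$
with $\lambda_1\ge 1/(4\omega_\alpha\delta)$ and $\kappa\ge1/(\omega_\alpha I)$. The last bound is due to Mao and Wang [MW]. Huang and Wang [HW] treated further functional inequalities for the same model.

In [W2], Wang extended the *sufficient* conditions to *symmetric* Lévy processes that *hit points*. His exponential result, and his two-sided bounds for the Dirichlet eigenvalue at the origin, also assume $\psi(\xi)/|\xi|\to\infty$ and use monotonicity of the potential kernel. Döring and Kyprianou [DK] found integral tests for a different property, entrance from infinity, for stable equations, including skewed ones and α=1.

The arguments of [W1, W2] use reversibility and the Green function of the process killed at a point. As noted in [W1], they break down at α=1.

### New results

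Throughout, $d\xi$ denotes Lebesgue measure divided by $(2\pi)^d$. Define
$$G(x,y)=\int_{|\xi|\le1}\frac{(e^{i\xi\cdot x}-1)(e^{-i\xi\cdot y}-1)}{\psi(\xi)}\,d\xi,$$
$$H(x)=G(x,x)=2\int_{|\xi|\le1}(1-\cos\xi\cdot x)\operatorname{Re}\frac1{\psi(\xi)}\,d\xi .$$
These integrals converge under condition (E1) below (Lemma 1). Condition (S1) implies (E1), because it gives $\limsup_{|\xi|\to\infty}|1+\psi(\xi)|^{-1}<1$ by the Riemann–Lebesgue lemma.

**Theorem A.** *$Y$ is exponentially ergodic if and only if the following three conditions hold:*

- (E1) $\liminf_{|\xi|\to\infty}|\psi(\xi)|>0$;
- (E2) *$f\mapsto U^1(mf)$ is bounded on $L^2(\mu)$;*
- (E3) $\sup_{r>0}\,r\,\mu(H>r)<\infty$.

**Theorem B.** *$Y$ is strongly ergodic if and only if the following three conditions hold:*

- (S1) *$U^1(0,\cdot)$ is not singular with respect to Lebesgue measure;*
- (S2) $\sup_xU^1m(x)<\infty$;
- (S3) $\sup_x\int|G(x,y)|\,\mu(dy)<\infty$.

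*Under (S1), the condition $\int H\,d\mu<\infty$ implies (S3), and it is equivalent to (S3) if $X$ is symmetric.*

Conditions (E2) and (S2) hold whenever $m$ is bounded. If $d=1$ and $X$ hits points (that is, points are not essentially polar), then $U^1$ has a bounded density [B, Theorem II.16]. In that case (E1), (E2), (S1) and (S2) all hold, and we obtain the following.

**Corollary 1.** *Let $X$ be any recurrent Lévy process on ℝ that hits points. Then $Y$ is exponentially ergodic if and only if $H$ belongs to weak $L^1(\mu)$. If $X$ is also symmetric, then $Y$ is strongly ergodic if and only if $H\in L^1(\mu)$.*

**Corollary 2 (skewed stable processes).** *Let $d=1$ and $\psi(\xi)=|\xi|^\alpha(1-i\beta\tan(\pi\alpha/2)\operatorname{sgn}\xi)$, with $1<\alpha<2$ and $|\beta|\le1$. Then $Y$ is exponentially ergodic if and only if $\delta<\infty$. It is strongly ergodic if and only if*
$$\delta<\infty\qquad\text{and}\qquad\int(1+\beta\operatorname{sgn}y)\,|y|^{\alpha-1}\mu(dy)<\infty .$$

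Thus Wang's test $I<\infty$ remains correct for $|\beta|<1$, but is not necessary when $|\beta|=1$.

**Corollary 3 (α=1).** *Let $d=1$, $\psi(\xi)=|\xi|$ and $\ell(x)=\log^+(1/|x|)$.*

*(a) $Y$ is exponentially ergodic if and only if, with $J$ ranging over bounded intervals,*
$$\sup_{r>1}\ \mu(|x|>r)\log r<\infty\qquad\text{and}\qquad\sup_J\frac1{\mu(J)}\int_J\!\int_J\ell(x-y)\,\mu(dx)\mu(dy)<\infty .$$

*(b) $Y$ is strongly ergodic if and only if*
$$\int\log(1+|x|)\,\mu(dx)<\infty\qquad\text{and}\qquad\sup_x\int\ell(x-y)\,\mu(dy)<\infty .$$

*In both parts the second condition can be omitted if $m$ grows at most polynomially, but not in general.*

For example, the Cauchy-driven equation with $\sigma(x)=(2+|x|)\log^\gamma(2+|x|)$, $\gamma>1$, is exponentially ergodic exactly when $\gamma\ge2$. It is strongly ergodic exactly when $\gamma>2$.

**Theorem C (rates).** *Let $d=1$, $\psi=|\xi|^\alpha$ and $1<\alpha<2$. Let $z$ be the median of $\pi$, and let $\delta_z=\sup_{r>0}r^{\alpha-1}\mu(|x-z|>r)$. Then*
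$$\frac1{4\omega_\alpha\delta_z}\le\lambda_1\le\frac{4\omega_{4-\alpha}}{\delta_z}.$$
*If $I<\infty$, then $e^{-\lambda_1t}\le\sup_x\|P_t(x,\cdot)-\pi\|_{\rm Var}\le Ce^{-\lambda_1t}$ for all $t\ge 0$.*

The lower bound for $\lambda_1$ is Wang's, after a translation. The upper bound and the exact rate complete it.

The main new step is Lemma 4, an energy estimate that replaces explicit formulas for Green functions. Lemma 5 and Proposition 6 handle the lack of reversibility.

Below, $\hat F(\xi)=\int e^{-i\xi\cdot x}F(x)\,dx$, and $\|\cdot\|_\infty$ is the supremum over all points. Constants $c,C$ may change from line to line and never depend on $q$.

## 2. The potential kernel

In this section we assume (E1). Note that $|q+\psi|\ge|\psi|$ for $q\ge0$.

**Lemma 1.** *For $\xi\ne0$ and $q\ge0$,*
$$|\psi(\xi)|\ge c\,(1\wedge|\xi|^2),\qquad \frac{|\xi|^2}{|q+\psi|^2}\le C\Big(\operatorname{Re}\frac1{q+\psi}+|\xi|^2\Big).$$

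*Proof.* The zeros of $\psi$ form a group. By (E1) this group is bounded, hence trivial. So $|\psi|$ is bounded below outside any neighbourhood of $0$.

Let $\Sigma$ be the Gaussian matrix of $X$ and $\Lambda$ its Lévy measure. Consider the increasing sequence of quadratic forms $\xi\cdot\Sigma\xi+\int_{|z|\le n}(\xi\cdot z)^2\Lambda(dz)$. If all were degenerate, they would vanish at a common vector $\xi_0\neq0$. Then $\xi_0\cdot X$ would be a pure drift, which is zero by recurrence, giving $\psi(\xi_0)=0$. So one of the forms is nondegenerate, and $\operatorname{Re}\psi\ge c|\xi|^2$ near $0$. Both inequalities follow. ∎

Let $\mathcal D$ be the set of real $F\in C_c^\infty$ with $\int F\,dx=0$. For $F\in\mathcal D$ put
$$VF(x)=\int\frac{(e^{i\xi\cdot x}-1)\hat F(\xi)}{\psi(\xi)}\,d\xi .$$
Part (a) of the next lemma is a form of the classical maximum principle of recurrent potential theory; compare [PS].

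**Lemma 2.** *Let $F\in\mathcal D$ be supported in a compact set $K$, and let $f=F/m$.*

*(a) $\min_KVF\le VF\le\max_KVF$ everywhere.*

*(b) $VF(X_t)+\int_0^tF(X_s)\,ds$ is a martingale, and $U^qF=VF-qU^qVF$ for $q>0$.*

*(c) $VF=P_tVF+\int_0^tP_sf\,ds$.*

*Proof.* The function $w_q=U^qF$ is continuous and has Lebesgue integral zero. If $T$ is the entrance time of $K$, then
$$w_q(x)=\mathbb E_x[e^{-qT}w_q(X_T);\,T<\infty].$$
If $w_q>0$ on $K$, this gives $w_q\ge0$ everywhere, contradicting $\int w_q=0$. The same argument applies to $-w_q$, so $\min_Kw_q\le0\le\max_Kw_q$. The formula then yields $\min_Kw_q\le w_q\le\max_Kw_q$, and $\|w_q\|_\infty\le\operatorname{osc}_Kw_q$.

By Fourier inversion and Lemma 1, $w_q-w_q(0)\to VF$ locally uniformly as $q\to0$. This proves (a), and shows that $\|w_q\|_\infty$ stays bounded.

Now let $q\to0$ in the martingale $e^{-qt}w_q(X_t)-w_q(0)+\int_0^te^{-qs}F(X_s)\,ds$. This gives the first claim of (b). Taking expectations and integrating against $qe^{-qt}dt$ gives the second.

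Up to time $A^{-1}(t)$, the martingale in (b) is bounded by $\|VF\|_\infty+t\|f\|_\infty$. Optional stopping gives (c). ∎

Let $B$ be the closed unit ball. Fix an even $\varphi\in C_c^\infty$ supported in $B$, with $\varphi\ge0$, $\hat\varphi\ge0$ and $\int\varphi=1$. Put $\varphi_y=\varphi(\cdot-y)$ and, for $q\geq 0$,
$$g_q(x,y)=\int\hat\varphi(\xi)\frac{(e^{i\xi\cdot x}-1)(e^{-i\xi\cdot y}-1)}{q+\psi(\xi)}\,d\xi,\qquad g=g_0,\qquad h(y)=g(y,y)\ge0 .$$
Then $g(\cdot,y)=V(\varphi_y-\varphi)$ and $g(0,y)=0$. Since $1-\hat\varphi=O(|\xi|^2)$, Lemma 1 shows that $g-G$ is bounded. As $\mu$ is finite, we may replace $G,H$ by $g,h$ in Theorems A and B.

**Lemma 3.** *With $\varepsilon(y)=C\sqrt{1+h(y)}$,*
$$|\nabla_xg(x,y)|\le\varepsilon(y),\qquad-\varepsilon(y)\le g(x,y)\le h(y)+\varepsilon(y).\tag{1}$$
*Moreover, for all $q\ge0$,*
$$|g_q(x,y)|\le C\big(1+h(x)\wedge h(y)\big).\tag{2}$$

*Proof.* By Cauchy–Schwarz and Lemma 1,
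$$|\nabla_xg(x,y)|^2\le C\int\hat\varphi\,|e^{i\xi\cdot y}-1|^2\frac{|\xi|^2}{|\psi|^2}\,d\xi\le C(1+h(y)).$$
So the second part of (1) holds for $x\in B\cup(y+B)$. By Lemma 2(a) it holds for all $x$.

For $q>0$ we have $g_q(x,y)=U^q(\varphi_y-\varphi)(x)-U^q(\varphi_y-\varphi)(0)$. Lemma 2(b) therefore gives $|g_q(x,y)|\le4\|g(\cdot,y)\|_\infty\le C(1+h(y))$. Replacing $X$ by $-X$ transposes $g_q$ and preserves $h$. This gives the same bound with $h(x)$. ∎

**Lemma 4.** *There is $r_0$ with the following property. For every $r\ge r_0$ and every probability measure $\nu$ with compact support in $\{r\le h\le2r\}$,*
$$\mathcal J:=\iint g(x,y)\,\nu(dx)\nu(dy)\ge r/20 .$$

*Proof.* The number $U^q\varphi(0)$ is continuous in $q$. It tends to $0$ as $q\to\infty$ and, by recurrence, to $\infty$ as $q\to0$. Choose $q$ so that $u=U^q\varphi$ satisfies $u(0)=r/2$.

Since $u(0)=\int\hat\varphi\operatorname{Re}(q+\psi)^{-1}d\xi$, Cauchy–Schwarz and Lemma 1 give $|\nabla u|\le C\sqrt{1+r}$. Choose $\varepsilon=C\sqrt r$ so that it bounds both $|\nabla u|$ and $\varepsilon(y)$ for $h(y)\le2r$. For large $r$ we have $\varepsilon\le r/4$. Let $\zeta$ be an independent exponential time of rate $q$.

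*Step 1: if $r\le h(y)\le2r$, then*
$$\mathbb E_0\,g(X_\zeta,y)\ge r/4-2\varepsilon.\tag{3}$$
Let $T$ be the entrance time of $y+B$, and let $p=\mathbb P_0(T<\zeta)$. By (1), $g(\cdot,y)$ is at least $r-\varepsilon$ on $y+B$ and at least $-\varepsilon$ everywhere. Optional stopping in Lemma 2(b) gives
$$pr-\varepsilon\le\mathbb E_0\,g(X_{T\wedge\zeta},y)=\mathbb E_0\int_0^{T\wedge\zeta}(\varphi-\varphi_y)(X_s)\,ds\le u(0)=r/2 .$$
By the strong Markov property and translation invariance,
$$U^q\varphi_y(0)\le p\,\sup_Bu\le\Big(\frac12+\frac\varepsilon r\Big)\Big(\frac r2+\varepsilon\Big)\le\frac r4+2\varepsilon .$$
Finally, Lemma 2(b) gives $\mathbb E_0\,g(X_\zeta,y)=u(0)-U^q\varphi_y(0)$. This proves (3).

*Step 2.* We use a standard truncation from capacity theory. The function $v(x)=\int(g(x,y)+\varepsilon)\,\nu(dy)$ is nonnegative, and $\nu(v)=\mathcal J+\varepsilon$. So the compact set
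$$D=\{x\in\operatorname{supp}\nu:\ v(x)\le2(\mathcal J+\varepsilon)\}$$
has $\nu(D)\ge1/2$. Put $v_D(x)=\int_D(g(x,y)+\varepsilon)\,\nu(dy)$.

This function is $\varepsilon$-Lipschitz, with $v_D\le v$ and $v_D(0)\le\varepsilon$. Hence $v_D\le2\mathcal J+4\varepsilon$ on $K=(D\cup\{0\})+B$. Up to an additive constant, $v_D=VF$, where $F=\int_D(\varphi_y-\varphi)\,\nu(dy)\in\mathcal D$ is supported in $K$. By Lemma 2(a), the bound holds everywhere. Together with (3), this gives
$$2\mathcal J+4\varepsilon\ge\mathbb E_0\,v_D(X_\zeta)\ge\tfrac12(r/4-\varepsilon).$$
Thus $\mathcal J\ge r/16-3\varepsilon\ge r/20$ for large $r$. ∎

## 3. Reduction to a resolvent inequality

In this section (E1) is not assumed.

The resolvent of $Y$ is $R_\lambda f(x)=\mathbb E_x\int_0^\infty e^{-\lambda A_t}(mf)(X_t)\,dt$. By time reversal of $X$, its adjoint with respect to $\mu$ is the resolvent built in the same way from $-X$. Hence $\mu$ is invariant, and $P_t$ is a strongly continuous contraction semigroup on $L^2(\mu)$. It is self-adjoint if $X$ is symmetric.

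Let $L$ be its generator, let $R=R_1$, and let $L_0^2=\Pi L^2(\mu)$. Since $f-Rf=-LRf$ and $L$ is dissipative,
$$\|Rf\|^2+\|f-Rf\|^2\le\|f\|^2.\tag{4}$$

For $q>0$ define the positive kernels
$$S_qf(x)=\mathbb E_x\int_0^\infty e^{-qt-A_t}(mf)(X_t)\,dt,\qquad W_qf=U^q(mf).$$
Then $S_q1<1$ everywhere, and $S_q\uparrow R$ as $q\downarrow0$. By the Markov property, $S_q^nf$ is given by the same integral as $S_qf$ with the extra factor $A_t^{n-1}/(n-1)!$. Therefore
$$W_q=\sum_{n\ge1}S_q^n.\tag{5}$$

Let $\mathbf e$ be an independent exponential time of rate one.

**Lemma 5.** *Suppose that $X$ has jumps. Under $\mathbb P_\pi$, with positive probability, the conditional law of $\mathbf e$ given $(Y_0,Y_{\mathbf e})$ has a nonzero absolutely continuous part.*

*Proof.* Suppose not. The measurable Lebesgue decomposition of a kernel gives Lebesgue-null sets $N_{x,y}\subset\mathbb R_+$, forming a jointly measurable family, with $\mathbf e\in N_{Y_0,Y_{\mathbf e}}$ a.s. For $\Phi\ge0$,
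$$\mathbb E_x\Phi(\mathbf e,Y_{\mathbf e})=\int_0^\infty\mathbb E_x\big[\Phi(A_t,X_t)\,e^{-A_t}m(X_t)\big]\,dt .$$
So for almost every $(x,t)$ we have $A_t\in N_{x,X_t}$, $\mathbb P_x$-a.s.

Choose $\eta>0$ such that jumps larger than $\eta$ occur. Let $Z$ be $X-X_0$ with those jumps removed. Condition on there being exactly one such jump in $[0,t]$. Its time $\tau$ is uniform on $[0,t]$, and is independent of $Z$ and of its value $j$. The endpoint $X_t=x+Z_t+j$ does not depend on $\tau$, whereas
$$A_t=a(\tau):=\int_0^\tau m(x+Z_s)\,ds+\int_\tau^tm(x+j+Z_s)\,ds .$$

A positive integrable function is not periodic. So for each $j\neq0$ we have $m(x)\ne m(x+j)$ on a nonempty open set of $x$. For such $x$, right continuity of $Z$ shows that $a$ is strictly monotone and bi-Lipschitz on some interval $[0,\tau_0]$. Then $a(\tau)\notin N_{x,X_t}$ for almost every $\tau\le\tau_0$. Fubini's theorem gives a contradiction. ∎

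**Proposition 6.** *$Y$ is exponentially ergodic if and only if*
$$\|\Pi f\|\le C\|f-Rf\|\qquad\text{for all } f\in L^2(\mu).\tag{6}$$
*Moreover, (6) implies $\|S\|<1$ for every positive kernel $S\le R$ with $\pi(S1)<1$.*

*Proof.* We begin with the last claim. Suppose $f_n\ge0$, $\|f_n\|=1$ and $\|Sf_n\|\to1$. Then $\|Rf_n\|\to1$. By (4) and (6), $f_n$ converges to a positive constant. So $\|S1\|=\|1\|$, which is impossible because $0\le S1\le1$ and $\pi(S1)<1$.

If $Y$ is exponentially ergodic, then $L$ is invertible on $L_0^2$. Hence so is $I-R$, with inverse $I-L^{-1}$. This gives (6).

Conversely, assume (6). By (4), $\|R\Pi\|<1$, so $L$ is invertible on $L^2_0$. If $X$ has no jumps, it has no drift by recurrence. It is then symmetric, and the spectral theorem finishes the proof.

Suppose that $X$ has jumps. Choose $s_0>0$ so that $(is-L)^{-1}$ is uniformly bounded on $L_0^2$ for $|s|\le s_0$. Put
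$$\theta(x,y)=\sup_{|s|\ge s_0}\big|\mathbb E_\pi[e^{-is\mathbf e}\mid Y_0=x,\,Y_{\mathbf e}=y]\big|,\qquad S(x,dy)=\theta(x,y)R(x,dy).$$
By the Riemann–Lebesgue lemma, $\theta<1$ whenever the conditional law has a nonzero absolutely continuous part. Lemma 5 gives $\pi(S1)<1$, so $\|S\|<1$.

For $|s|\ge s_0$ we have $|R_{1+is}f|\le S|f|$ a.e. Hence $(is-L)^{-1}=\sum_{n\ge1}R_{1+is}^n$ exists and has norm at most $\|S\|/(1-\|S\|)$.

The Gearhart–Prüss theorem [P] states that a bounded $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is bounded on $i\mathbb R$. Apply it on $L^2_0$. ∎

## 4. Proof of Theorem A

### Necessity

Assume (6).

*(E1).* Suppose $|\xi_n|\to\infty$ and $\psi(\xi_n)\to0$. Put $f_n(x)=e^{i\xi_n\cdot x}$. For each $t$, $f_n(X_t)-f_n(X_0)\to0$ in probability. By dominated convergence,
$$|Rf_n(x)-f_n(x)|\le\mathbb E_x\int_0^\infty e^{-A_t}m(X_t)\,|f_n(X_t)-f_n(x)|\,dt\to0,$$
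and so $\|Rf_n-f_n\|\to0$. But $|f_n|=1$, and $\pi(f_n)\to0$ by the Riemann–Lebesgue lemma. This contradicts (6).

*(E2).* Proposition 6 gives $\|S_1\|<1$. By (5), $W_1$ is bounded.

*(E3).* For real, bounded, compactly supported $F$, consider the nonnegative quadratic form
$$Q(F)=\iint g(x,y)F(x)F(y)\,dx\,dy=\int\hat\varphi\,|\hat F-\hat F(0)|^2\operatorname{Re}\frac1\psi\,d\xi .$$
Let $F\in\mathcal D$ and $f=F/m$. Lemma 2(c) gives $VF-RVF=Rf$, so $\|\Pi VF\|\le C\|f\|$ by (6). Hence
$$Q(F)\le\int|\hat F|^2\operatorname{Re}\frac1\psi\,d\xi=\int f\,\Pi VF\,d\mu\le C\|F/m\|^2 .$$

For a general real $F\in C_c^\infty$, apply this to $F-\hat F(0)\varphi$. Since $|\hat F(0)|\le C\|F/m\|$, the triangle inequality for $Q^{1/2}$ again gives $Q(F)\le C\|F/m\|^2$. As $g$ is locally bounded, this extends by approximation to $F=m1_K$ with $K$ compact.

If $K\subset\{r\le h\le2r\}$ and $r\ge r_0$, Lemma 4 now gives $\mu(K)^2r/20\le C\mu(K)$. Thus $\mu(r\le h\le2r)\le C/r$. Summing over dyadic shells proves (E3).

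### Sufficiency

Assume (E1)–(E3). Put $k=1+h$ and $M=\sup_r r\mu(k>r)<\infty$. For $s>0$,
$$\int(s\wedge k)\sqrt k\,d\mu\le M\Big(\int_0^s\tfrac32r^{-1/2}dr+\int_s^\infty\tfrac s2r^{-3/2}dr\Big)=4M\sqrt s .$$
By Schur's test, the kernel $k(x)\wedge k(y)$ is bounded on $L^2(\mu)$. (The square-root test function is that of M.-F. Chen, as used in [W1].) By (2), the kernels $g_q$ are bounded on $L^2(\mu)$ uniformly in $q$.

Let $0<q\le1$. Let $f_1,f_2$ be real, bounded and compactly supported, and put $F_i=mf_i$. Then
$$\langle W_qf_1,f_2\rangle_\mu=\int\frac{\hat F_1\overline{\hat F_2}}{q+\psi}\,d\xi.\tag{7}$$
By (E2),
$$\int\frac{|\hat F_i|^2}{|1+\psi|^2}\,d\xi\le\int|\hat F_i|^2\operatorname{Re}\frac1{1+\psi}\,d\xi=\langle W_1f_i,f_i\rangle_\mu\le C\|f_i\|^2.\tag{8}$$
We have $|(q+\psi)^{-1}-(1+\psi)^{-1}|\le q^{-1}|1+\psi|^{-2}$. So (7), (8) and monotone convergence show that each $W_q$ is bounded on $L^2(\mu)$.

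Now suppose also that $\pi(f_1)=\pi(f_2)=0$. In (7), write
$$\frac1{q+\psi}=\frac{\hat\varphi}{q+\psi}+\frac1{1+\psi}-\frac{\hat\varphi}{1+\psi}+\frac{(1-q)(1-\hat\varphi)}{(q+\psi)(1+\psi)} .$$
Each term contributes at most $C\|f_1\|\|f_2\|$:

- The first contributes $\iint g_q(x,y)f_1(y)f_2(x)\,\mu(dy)\mu(dx)$.
- The second contributes $\langle W_1f_1,f_2\rangle_\mu$.
- The third is integrable, and $\|\hat F_i\|_\infty\le C\|f_i\|$.
- The fourth has modulus at most $C|1+\psi|^{-2}$ by Lemma 1, so (8) applies.

By density,
$$\sup_{0<q\le1}\|\Pi W_q\Pi\|<\infty.\tag{9}$$

Let $f$ be real and bounded, and put
$$c_q=\frac{\pi((R-S_q)f)}{\pi((R-S_q)1)},\qquad f_q=f-c_q .$$
Since $R-S_q$ is a positive kernel, $|c_q|\le\|f\|_\infty$. Since $\pi R=\pi$, the function $(I-S_q)f_q$ has mean zero. By (5), $W_q(I-S_q)f_q=S_qf_q$. So (9) gives
$$\|\Pi S_qf_q\|\le C\|(I-S_q)f_q\| .$$
Let $q\to0$ along a sequence on which $c_q$ converges. We obtain $\|\Pi Rf\|\le C\|f-Rf\|$, and hence $\|\Pi f\|\le(C+1)\|f-Rf\|$. By density (6) holds, and Proposition 6 completes the proof. ∎

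## 5. Proof of Theorem B

**Lemma 7.** *Assume (S1) and (S2). For bounded Borel $f$, $F=mf$ and $0<q\le1$,*
$$\|U^q(F-\varphi*F)\|_\infty\le C\|f\|_\infty .$$

*Proof.* The operator $U^1$ is convolution with a probability measure that is not singular. Approximating its absolutely continuous part in $L^1$, write this measure as $\chi+\rho\,dx$, with $\rho\in C_c^\infty$ and $\|\chi\|_{\rm Var}<1$. This is a version of Stone's decomposition from renewal theory.

Put $w=U^q(F-\varphi*F)$. By (S2) and the resolvent equation, $U^qm$ is bounded, and hence so is $w$. The resolvent equation also gives
$$w=U^1(F-\varphi*F)+(1-q)\,\chi*w+(1-q)\,\rho*w .$$
The first term is at most $2\|U^1m\|_\infty\|f\|_\infty$ in modulus. By Lemma 1,
$$\|\rho*w\|_\infty\le\|F\|_{L^1(dx)}\int|\hat\rho|\,\frac{|1-\hat\varphi|}{|\psi|}\,d\xi\le C\|f\|_\infty .$$
Therefore $(1-\|\chi\|_{\rm Var})\|w\|_\infty\le C\|f\|_\infty$. ∎

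We will also use that $R(x,\cdot)$ and $U^1(x,\cdot)$ have the same null sets.

### Necessity

Assume that $Y$ is strongly ergodic.

*(S1).* If $U^1(0,\cdot)$ were carried by a Lebesgue-null set $N$, then $R(0,N)=1$. So $P_t(0,N)=1$ for almost every $t$, which is impossible.

*(S2).* We have $S_1^{n+1}1\le R^nS_11$, and $R^nS_11\to\pi(S_11)<1$ uniformly. So $\|S_1^n1\|_\infty$ decays geometrically. By (5), $U^1m=W_11$ is bounded.

*(S3).* Let $F\in\mathcal D$ and $f=F/m$. Letting $t\to\infty$ in Lemma 2(c) gives $\Pi VF=\int_0^\infty P_sf\,ds$. Since $VF(0)=0$, it follows that $\|VF\|_\infty\le C\|f\|_\infty$. Letting $q\to0$ in Lemma 7 gives $\|V(F-\varphi*F)\|_\infty\le C\|f\|_\infty$. Hence
$$\sup_x\Big|\int g(x,y)F(y)\,dy\Big|=\|V(\varphi*F)\|_\infty\le C\|F/m\|_\infty .$$
For a general real $F\in C_c^\infty$, subtract $\hat F(0)\varphi$. Since $g$ is bounded on $\mathbb R^d\times B$ by (2), the left side is still at most $C\|F/m\|_\infty$. Taking the supremum over $|F|\le m$ gives (S3).

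### Sufficiency

Assume (S1)–(S3).

*Step 1: uniform convergence of averages.* Let $f$ be bounded with $\pi(f)=0$, and let $F=mf$. Then $\varphi*F=\int(\varphi_y-\varphi)F(y)\,dy$. By Lemma 2(b),
$$U^q(\varphi*F)=(I-qU^q)\int g(\cdot,y)f(y)\,\mu(dy).$$
With (S3) and Lemma 7, this gives $\|W_qf\|_\infty\le C\|f\|_\infty$ for $0<q\le1$.

By (5), $\sum_{k=1}^nS_q^kf=W_qf-S_q^nW_qf$. Letting $q\to0$, we find that $\bar R_n=n^{-1}\sum_{k=1}^nR^k$ satisfies
$$\sup_x\|\bar R_n(x,\cdot)-\pi\|_{\rm Var}\le C/n.\tag{10}$$
Interpolation with the trivial $L^1(\mu)$ bound gives $\|\bar R_n\Pi\|\le1/2$ for large $n$. Then, for all $f\in L^2(\mu)$,
$$\|\Pi f\|\le2\|f-\bar R_nf\|\le2n\|f-Rf\|.$$
By Proposition 6, $Y$ is exponentially ergodic. By duality and approximation of densities,
$$\|\nu P_t-\pi\|_{\rm Var}\to0\quad\text{for every probability measure }\nu\ll\pi.\tag{11}$$

*Step 2: a nonsingular transition.* Let $s_a(x)$ be the mass of the singular part of $P_a(x,\cdot)$. We claim that $\pi(s_a)<1$ for some $a>0$.

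If $X$ has no jumps, it is a nondegenerate Brownian motion. Then $Y$ is a symmetric diffusion with absolutely continuous resolvent, so $s_a=0$ [FOT, Theorem 4.2.4].

Suppose that $X$ has jumps and that the claim fails. Let $\mathbf e'$ be a further independent exponential time of rate one. There is a measurable family of Lebesgue-null sets $N_x\subset\mathbb R_+\times\mathbb R^d$ such that
$$(\mathbf e+\mathbf e',\,Y_{\mathbf e+\mathbf e'})\in N_{Y_0}\qquad\mathbb P_\pi\text{-a.s.}$$
For each $x$, the section $N_{x,z}=\{a:(a,z)\in N_x\}$ is null for almost every $z$.

Condition on $(Y_0,Y_{\mathbf e})=(x,y)$. Then $\mathbf e$ is independent of $(\mathbf e',Y_{\mathbf e+\mathbf e'})$. The point $z=Y_{\mathbf e+\mathbf e'}$ has law $R(y,\cdot)$, which is not singular by (S1). So with positive probability $N_{x,z}-\mathbf e'$ is a null set, and by independence it carries the conditional law of $\mathbf e$. That law is therefore singular for almost every $(x,y)$. This contradicts Lemma 5.

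*Step 3: conclusion.* Put $\Delta_t(x)=\|P_t(x,\cdot)-\pi\|_{\rm Var}$. This is nonincreasing in $t$, and $\Delta_{b+t}\le P_b\Delta_t$. Let $\Delta=\lim_t\Delta_t$ and $\Delta^*=\lim_t\|\Delta_t\|_\infty$.

Write $\bar R_n=\int P_b\,\gamma_n(db)$, where $\gamma_n$ is a probability measure. By (10),
$$\Delta_{T+t}\le\bar R_n\Delta_t+2\gamma_n((T,\infty))\le\pi(\Delta_t)+C/n+2\gamma_n((T,\infty)).$$
Letting $T$, then $n$, then $t$ tend to infinity gives $\Delta^*\le\pi(\Delta)$.

Next, split $P_a(x,\cdot)$ into its absolutely continuous and singular parts. By (11), $\Delta(x)\le s_a(x)\Delta^*$. Therefore $\Delta^*\le\pi(s_a)\Delta^*$, and Step 2 gives $\Delta^*=0$. Since $\|\Delta_t\|_\infty$ is submultiplicative, it decays exponentially.

### The integral test

By (2), $\int h\,d\mu<\infty$ implies (S3). If $X$ is symmetric, Lemma 2(b) gives
$$qU^q[g(\cdot,y)](0)=\int\hat\varphi\,\frac{1-\cos\xi\cdot y}{q+\psi}\,d\xi\ \uparrow\ \frac{h(y)}2\qquad(q\downarrow0).$$
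By monotone convergence, $\int h\,d\mu\le2\sup_x\int|g(x,y)|\,\mu(dy)$. This proves Theorem B. ∎

## 6. Stable processes

**Proof of Corollary 2.** Here $X$ hits points, so only (E3) and (S3) matter. Extending the integral that defines $G$ to all of ℝ changes it by a bounded function. The standard sine and cosine integrals show that the result is
$$G_*(x,y)=b(x)+b(-y)-b(x-y),$$
where
$$b(x)=\int\frac{1-e^{i\xi x}}{\psi}\,d\xi=c_0(1-\beta\operatorname{sgn}x)|x|^{\alpha-1},\qquad 2c_0=\frac{\omega_\alpha}{1+\beta^2\tan^2(\pi\alpha/2)}.$$
Since $G_*(x,x)=2c_0|x|^{\alpha-1}$, condition (E3) is $\delta<\infty$. Subadditivity of $b$ gives $0\le G_*(x,y)\le2c_0|y|^{\alpha-1}$.

Suppose that $Y$ is strongly ergodic. By interpolation it is exponentially ergodic, so $\delta<\infty$. Also $G_*(x,y)\to b(-y)$ as $x\to\infty$. So (S3) and Fatou's lemma give the integral condition.

For $|\beta|<1$ the converse follows from the upper bound on $G_*$. By reflection, it remains to treat $\beta=1$. The same upper bound handles $y>0$. For $y<0$ and $x\ge0$ we have $G_*(x,y)=0$. For $y<0$ and $x<0$,
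$$G_*(x,y)=2c_0\big(|x|^{\alpha-1}-(|x|-|y|)_+^{\alpha-1}\big)\le2c_0|x|^{\alpha-2}(|x|\wedge|y|).$$
Since $\int(|x|\wedge|y|)\,\mu(dy)\le\delta|x|^{2-\alpha}/(2-\alpha)$, condition (S3) holds. ∎

**Proof of Corollary 3.** Conditions (E1) and (S1) hold, and $H(x)=\frac2\pi\log(1+|x|)+O(1)$. The density of $U^1$ is
$$\int_0^\infty\frac{te^{-t}}{\pi(t^2+x^2)}\,dt=\frac{\ell(x)}\pi+O(1).$$
Part (b) now follows from Theorem B. The first condition in (a) is (E3).

To identify (E2), let $\Phi(x)=|x|^{-1/2}1_{\{|x|\le1\}}$, so that $\Phi*\Phi=2\ell+O(1)$. Since $\mu$ is finite, (E2) holds exactly when convolution with $\Phi$ is bounded from $L^2(dx)$ to $L^2(\mu)$. By the theorem of Kerman and Sawyer [KS] for radially nonincreasing kernels, this is equivalent to
$$\int(\Phi*(m1_J))^2dx\le C\mu(J)\quad\text{for all bounded intervals }J .$$
The left side equals $2\int_J\int_J\ell(x-y)\,\mu(dx)\mu(dy)+O(\mu(J)^2)$. This proves (a).

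Suppose $m\le C(2+|x|)^N$ with $N\geq0$. Splitting the integral at $|x-y|=(2+|x|)^{-N-1}$ gives
$$\int\ell(x-y)\,\mu(dy)\le C+(N+1)\,\mu([x-1,x+1])\log(2+|x|).$$
This is bounded under the first condition of either (a) or (b). So (S2) holds, and (E2) follows by Schur's test.

Finally, add to any $m$ continuous bumps of mass $2^{-n}$ supported in $J_n=[n,n+e^{-4^n}]$. This does not affect the first conditions. However, $\int_{J_n}\int_{J_n}\ell(x-y)\,\mu(dx)\mu(dy)\ge2^n\mu(J_n)$, so both second conditions fail. ∎

**Proof of Theorem C.** The lower bound for $\lambda_1$ is [W1, Theorem 1] with the origin moved to $z$.

The Dirichlet form of $Y$ on $L^2(\mu)$ is the energy $\mathcal E$ of $X$, on the functions in $L^2(\mu)$ of finite energy [CW]. Let $f$ be $0$ on $(-\infty,z]$, $1$ on $[z+r,\infty)$, and linear in between. For $1<\gamma<3$ we have $\int2(1-\cos\xi)|\xi|^{-\gamma}d\xi=\omega_\gamma$. Hence
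$$\mathcal E(f,f)=\int|\xi|^{\alpha-2}|\widehat{f'}|^2d\xi=\omega_{4-\alpha}\,r^{1-\alpha}.$$
Put $p=\mu([z+r,\infty))$ and $p'=\mu((-\infty,z])\ge p$. Then $\|\Pi f\|^2\ge pp'/(p+p')\ge p/2$. Thus $\lambda_1r^{\alpha-1}p\le2\omega_{4-\alpha}$. Adding the same estimate for the left tail gives $\lambda_1\le4\omega_{4-\alpha}/\delta_z$.

Now let $I<\infty$, and let $\Delta_t$ be as in Section 5. Symmetry and interpolation give $e^{-\lambda_1t}=\|P_t\Pi\|\le\|\Delta_t\|_\infty$. For the reverse bound we apply the hitting-time method of [MW] to finite sets.

Points have positive capacity. So $|u(x)|^2\le C_x(\mathcal E(u,u)+\|u\|^2)$ for every quasi-continuous $u$ in the form domain. For bounded Borel $f$ and $t>0$, the function $P_t\Pi f$ is such a $u$ [FOT, Theorem 4.2.3]. The spectral theorem then gives $\Delta_t(x)\le C_xe^{-\lambda_1t}$ for each $x$.

The Green function of $X$ killed at a point $w$ is at most $\omega_\alpha|y-w|^{\alpha-1}$ [W1]. So the time $T$ at which $Y$ hits a finite set $E\ni0$ satisfies
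$$M_E:=\sup_x\mathbb E_xT\le\omega_\alpha\int\operatorname{dist}(y,E)^{\alpha-1}\mu(dy).$$
By dominated convergence we can choose $E$ with $\lambda_1M_E<1$. Khas'minskii's lemma gives $\sup_x\mathbb E_xe^{\lambda_1T}\le(1-\lambda_1M_E)^{-1}$. By the strong Markov property,
$$\Delta_t(x)\le\mathbb E_x[\Delta_{t-T}(Y_T);\,T\le t]+2\,\mathbb P_x(T>t)\le Ce^{-\lambda_1t}\,\mathbb E_xe^{\lambda_1T}.$$
The right side is at most $Ce^{-\lambda_1t}$, uniformly in $x$. ∎

## References

[B] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[CW] Z.-Q. Chen and J. Wang, Ergodicity for time-changed symmetric stable processes, *Stochastic Process. Appl.* 124 (2014), 2799–2823.

[DK] L. Döring and A. E. Kyprianou, Entrance and exit at infinity for stable jump diffusions, *Ann. Probab.* 48 (2020); arXiv:1802.01672.

[FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

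[HW] L.-J. Huang and T. Wang, Symmetry and functional inequalities for stable Lévy-type operators, arXiv:2312.05569.

[KS] R. Kerman and E. Sawyer, The trace inequality and eigenvalue estimates for Schrödinger operators, *Ann. Inst. Fourier* 36 (1986), no. 4, 207–228.

[MW] Y.-H. Mao and T. Wang, Convergence rates in uniform ergodicity by hitting times and $L^2$-exponential convergence rates, arXiv:2102.07069.

[P] J. Prüss, On the spectrum of $C_0$-semigroups, *Trans. Amer. Math. Soc.* 284 (1984), 847–857.

[PS] S. C. Port and C. J. Stone, Infinitely divisible processes and their potential theory I, II, *Ann. Inst. Fourier* 21 (1971).

[S] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[W1] T. Wang, Exponential and strong ergodicity for one-dimensional time-changed symmetric stable processes, *Bernoulli* 29 (2023), 580–596. Theorem numbers refer to arXiv:2104.07947.

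[W2] T. Wang, Ergodic convergence rates for time-changed symmetric Lévy processes in dimension one, arXiv:2109.01331.
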